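\documentclass[english]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=3cm,right=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem*{theorem*}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}
\newtheorem{de}[prop]{Definition}
\newtheorem{ex}[prop]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\HZ}{\mathrm{H}\mathbb{Z}}
\newcommand{\KK}{\mathrm{K}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\Vect}{\mathrm{Vect}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\ee}{\mathbf{e}}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{The $K$-theory Spectrum of Matroids}
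\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the $K$-theory spectrum of the proto-exact category of pointed matroids is $\HZ\vee\Sph$, as conjectured by Wittich. We also determine the $K$-theory spectra of matroids over an arbitrary field and of valuated matroids.
\end{abstract}
\maketitle

{\hypersetup{hidelinks}\tableofcontents}

\section{Introduction}

A matroid records which subsets of a finite set are independent, in the way that a configuration of vectors does. Every subset $A$ of a matroid $M$ cuts it into two smaller matroids, the restriction $M|A$ and the contraction $M/A$, which behave like a subspace and the corresponding quotient. The same operations exist for the matroids with coefficients of Baker and Bowler \cite{BB19}. These include vector configurations themselves, as well as the valuated matroids of Dress and Wenzel \cite{DW92}, which are the linear spaces of tropical geometry.

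\medskip

Such decompositions are the input that algebraic $K$-theory needs. Eppolito, Jun and Szczesny \cite{EJS20} proved that they make the category $\Mat_*$ of pointed matroids proto-exact in the sense of Dyckerhoff and Kapranov \cite{DK19}, and Jun, Sistko and Wright \cite{JSW25} extended this to matroids over perfect idylls. Each of these categories therefore has a $K$-theory spectrum. The spectra attached to matroids in \cite{CD26} and \cite{HW26} come from different constructions, based on Tutte coverings and on Bergman fans, and are not considered here.

\medskip

It was shown in \cite{EJS20} that $K_0(\Mat_*)\cong\Z^2$ and that $K_n(\Mat_*)$ contains the stable homotopy group $\pi_n(\Sph)$. In response to a question from \cite{JSW25}, Wittich \cite[Theorem 4.15]{Wit26} proved that $K_1(\Mat_*)\cong\pi_1(\Sph)$. He also conjectured a description of the whole spectrum \cite[Conjecture 4.16]{Wit26}, which to our knowledge was open in every degree $n\geq2$. Our first result proves this conjecture.

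\begin{theorem*}[Theorem \ref{main}]
The rank and the underlying set induce an equivalence of spectra
\[\KK(\Mat_*)\simeq\HZ\vee\Sph.\]
Hence $K_n(\Mat_*)\cong\pi_n(\Sph)$ for all $n\geq1$.
\end{theorem*}

The same holds for every class of matroids which contains the free matroids and is closed under minors, direct sums and truncations. With coefficients, $K_0$ is still $\Z^2$ by \cite{JSW25}, but the higher groups change. Write $\Mat_k$ for the category of matroids over a field $k$, and $\Mat_\Gamma$ for that of valuated matroids with values in a group $\Gamma$. All groups carry the discrete topology.

\begin{theorem*}[Theorems \ref{fields} and \ref{valuated}]
For every field $k$ and every non-zero subgroup $\Gamma\subset\R$, there are equivalences of spectra
\[\KK(\Mat_k)\simeq\KK(k)\vee\Sigma^\infty_+Bk^\times
\qquad\text{and}\qquad
\KK(\Mat_\Gamma)\simeq(\HZ\wedge B\Gamma_+)\vee\Sigma^\infty_+B\Gamma,\]
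where $\KK(k)$ is Quillen's $K$-theory of $k$.
\end{theorem*}

The case $k=\mathbb{F}_2$ shows that the first theorem fails for binary matroids, and that the failure first appears in degree $3$. We do not obtain a formula for general idylls, and in particular not for oriented matroids.

\medskip

Our starting point is Wittich's idea of changing the rank of a matroid by adding an element in general position. He uses free coextensions, and we use the dual construction. An extension by one element which commutes with all minors defines a homotopy of the entire $S_\bullet$-construction. Free extensions do not commute with all minors, but a variant of them does on the infinite cyclic cover defined by the rank. The resulting homotopy identifies this cover with the $S_\bullet$-construction of finite sets. For matroids with coefficients, we replace the cover by a space of matroids placed in an ambient object, following the pattern of Quillen's proof of the ``$+=Q$'' theorem \cite{Gra76}. In the valuated case, the ambient objects are tropical polynomials. We compute their group completion through a version of the factorization theorems of Baldwin and Klemperer \cite{BK21} and of Lin and Tran \cite{LT17}.

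\medskip

Section 2 fixes the combinatorial background. Section 3 describes the $S_\bullet$-construction in terms of minors and constructs the basic homotopy. Section 4 proves the conjecture and uses nothing about coefficients. Sections 5 and 6 treat matroids over fields and valuated matroids.

\section{Matroids and their Minors}

Our reference for matroids is \cite{Oxl11}. A pointed matroid is a matroid with an additional distinguished loop. This loop is fixed by isomorphisms and is never deleted or contracted, so we leave it out of all ground sets.

\begin{de}
A shifted rank function on a finite set $E$ is a function $\rho\colon\mathcal{P}(E)\to\Z$ such that
\begin{enumerate}
\item[(i)] $\rho(S\cup\{e\})-\rho(S)\in\{0,1\}$ for all $S\subset E$ and $e\in E$;
\item[(ii)] $\rho(S\cup S')+\rho(S\cap S')\leq\rho(S)+\rho(S')$ for all $S,S'\subset E$.
\end{enumerate}
For $A\subset B\subset E$, its minor $\rho[A,B]$ is the shifted rank function $S\mapsto\rho(A\cup S)$ on $B\setminus A$.
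\end{de}

By the rank axioms, these are exactly the functions $\rk_M+c$, where $M$ is a matroid on $E$ and $c\in\Z$. We call $M$ the underlying matroid of $\rho$. The underlying matroid of $\rho[A,B]$ is $(M|B)/A$. Recall that the truncation of $M$ at an integer $m\geq0$ is the matroid with rank function $\min(\rk_M,m)$.

\begin{lem}\label{ceiling}
Let $b\in\Z$, let $\rho\leq b$ be a shifted rank function on $E$ with underlying matroid $M$, and let $t\notin E$. For $S\subset E$, put
\[(\Phi_b\rho)(S)=\rho(S)\qquad\text{and}\qquad(\Phi_b\rho)(S\cup\{t\})=\min(\rho(S)+1,b).\]
Then $\Phi_b\rho$ is a shifted rank function on $E\cup\{t\}$ whose underlying matroid is a truncation of $M\oplus U_{1,1}$. For all $A\subset B\subset E$, we have $(\Phi_b\rho)[A,B\cup\{t\}]=\Phi_b(\rho[A,B])$.
\end{lem}
\begin{proof}
Since $\rho\leq b$, we have $\Phi_b\rho=\rho(\emptyset)+\min(\rk_{M\oplus U_{1,1}},b-\rho(\emptyset))$, which gives the first claim. In the second, both sides send $S\subset B\setminus A$ to $\rho(A\cup S)$ and send $S\cup\{t\}$ to $\min(\rho(A\cup S)+1,b)$.
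\end{proof}

For $b=\rho(E)$, this is the free extension of $M$. It matters that $b$ stays fixed when we pass to minors, because the free extension does not commute with deleting a coloop.

\medskip

We now turn to coefficients. For an abelian group $U$, a $U$-monomial bijection $E\to E'$ is a bijection together with an element of $U^E$. These compose like monomial matrices. The isomorphisms between matroids over an idyll $F$ are the $F^\times$-monomial bijections carrying one matroid to the other; see \cite{JLV24} and \cite{JSW25}. We spell out the two cases we need.

\begin{de}
A matroid $M$ over a field $k$ on $E$ is a linear subspace $\mathcal{V}_M\subset k^E$. The restriction $M|A$ is $\mathcal{V}_M\cap k^A$, and the contraction $M/A$ is the image of $\mathcal{V}_M$ in $k^{E\setminus A}$. Monomial matrices act linearly, and direct sums are direct sums of subspaces.
\end{de}

Thus $E$ indexes a spanning family of the vector space $W(M)=k^E/\mathcal{V}_M$, and for every $A\subset E$ we have an exact sequence $0\to W(M|A)\to W(M)\to W(M/A)\to0$.

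\medskip

Let $\Gamma\subset\R$ be a non-zero subgroup. For $u\in\N^I$ and $A\subset I$ we write $u(A)=\sum_{i\in A}u_i$, and we denote the unit vectors by $\ee_i$.

\begin{de}
A valuated polymatroid on a finite set $I$ is a function $\omega\colon\N^I\to\Gamma\cup\{-\infty\}$, considered up to an additive constant, with the following properties. Its support $\{u\mid\omega(u)\neq-\infty\}$ is finite and non-empty. For $u,v$ in the support and $i\in I$ with $u_i>v_i$, there is a $j\in I$ with $u_j<v_j$ and
\[\omega(u)+\omega(v)\leq\omega(u-\ee_i+\ee_j)+\omega(v+\ee_i-\ee_j).\]
It is a valuated matroid if its support lies in $\{0,1\}^I$.
\end{de}

These are M-concave functions in the terminology of \cite{Mur03}. We let $\rk_\omega(A)$ be the maximum of $u(A)$ on the support. The number $u(I)$ is constant on the support and is called the rank of $\omega$. We encode $\omega$ by the tropical polynomial
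\[g_\omega(z)=\max_u\bigl(\omega(u)+\langle u,z\rangle\bigr),\qquad z\in\R^I,\]
again up to an additive constant, and refer to the elements of the support as its monomials. We allow variables to take the value $-\infty$, with the convention $0\cdot(-\infty)=0$. A $\Gamma$-monomial bijection permutes and translates the variables, and the direct sum is given by $g_\omega(z)+g_{\omega'}(z')$. We will use the following standard facts.

\begin{prop}\label{facts}
Let $\omega$ be a valuated polymatroid on $I$.
\begin{enumerate}
\item[(i)] The function $g_\omega$ determines $\omega$. For $w\in\R^I$, let $Q_w$ be the set of monomials which attain the maximum at $w$. Then the zero function on $Q_w$ is a valuated polymatroid, and $z\mapsto\max_{u\in Q_w}\langle u,z\rangle$ is linear on each cone $z_{i_1}\geq z_{i_2}\geq\cdots$ given by a total order of $I$.
\item[(ii)] The tropical product $g_\omega+g_{\omega'}$ of two valuated polymatroids on $I$, when expanded formally, is the polynomial of a valuated polymatroid. So is the result of a substitution $z_i\mapsto\max_l(z'_l+a_{il})$ in $g_\omega$, with $a_{il}\in\Gamma\cup\{-\infty\}$, unless it is identically $-\infty$. The restriction of $\omega$ to $\{u\mid u_i\leq1\}$ is a valuated polymatroid if its support is non-empty.
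\item[(iii)] For $A\subset I$, there are unique valuated polymatroids $\omega|A$ on $A$ and $\omega/A$ on $I\setminus A$ with
\[\omega(u)=(\omega|A)(u|_A)+(\omega/A)(u|_{I\setminus A})\qquad\text{whenever }u(A)=\rk_\omega(A).\]
They obey the usual rules for iterated minors, and $\rk_{\omega/A}(S)=\rk_\omega(A\cup S)-\rk_\omega(A)$.
\item[(iv)] If $u$ is a monomial with $u(A)<\rk_\omega(A)$, then $u+\ee_i-\ee_j$ is a monomial for some $i\in A$ and $j\notin A$.
\end{enumerate}
\end{prop}

For (i), see \cite[Chapters 4 and 6]{Mur03}. The operations in (ii) are convolution, transformation by a bipartite network and restriction to an interval; see \cite[Theorem 6.13 and Section 9.6]{Mur03}. For valuated matroids, (iii) is the existence of minors \cite{DW92,BB19} and (iv) is basis exchange. The general case reduces to this one by (ii): if $\omega$ has rank $r$, replace each variable by the maximum of $r$ new ones and keep the square-free monomials.

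\section{Minor Systems and their K-theory}

The $S_\bullet$-construction of a category of matroids only sees isomorphisms and minors. We will apply it to several auxiliary objects, so we isolate this structure. Groupoids are identified with their classifying spaces, and realizations of simplicial spaces are homotopy colimits. Let $U$ be an abelian group, and let $\mathcal{B}_U$ be the groupoid of finite sets and $U$-monomial bijections.

\begin{de}
A minor system over $U$ is a functor $P$ from $\mathcal{B}_U$ to sets, together with maps
\[P(E)\to P(B\setminus A),\qquad N\mapsto N[A,B]\qquad(A\subset B\subset E),\]
which are natural in monomial bijections and satisfy
\[N[\emptyset,E]=N\qquad\text{and}\qquad N[A,B][A',B']=N[A\cup A',A\cup B'].\]
A morphism of minor systems is a natural transformation commuting with these maps.
\end{de}

Let $S_nP$ be the groupoid whose objects are flags of finite sets $\emptyset=A_0\subset\dots\subset A_n=E$ together with an element $N\in P(E)$. Its morphisms are the monomial bijections preserving these data. A monotone map $\phi\colon[m]\to[n]$ sends such an object to $N[A_{\phi(0)},A_{\phi(m)}]$ with the flag $(A_{\phi(i)}\setminus A_{\phi(0)})_i$. This defines a simplicial groupoid, and we put
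\[X(P)=\lvert S_\bullet P\rvert.\]
If $P$ has direct sums which are natural, associative, commutative, unital and compatible with minors, then $S_\bullet P$ is a simplicial symmetric monoidal groupoid and $X(P)$ is an $E_\infty$-space. If moreover $P(\emptyset)$ is a point, then $X(P)$ is connected. In this case we let $\KK(P)$ be the connective spectrum with $\Omega^\infty\Sigma\KK(P)\simeq X(P)$.

\begin{ex}\label{examples}
\leavevmode
\begin{enumerate}
\item[(i)] Matroids, matroids over $k$ and valuated matroids form minor systems over the trivial group, over $k^\times$ and over $\Gamma$, with $M[A,B]=(M|B)/A$. We denote them by $\Mat_*$, $\Mat_k$ and $\Mat_\Gamma$. In the proto-exact categories of \cite{EJS20} and \cite{JSW25}, the admissible monomorphisms and epimorphisms are the restrictions and contractions up to isomorphism. By \cite[Lemma 2.4.9]{DK19}, sending $(M,A_\bullet)$ to the diagram of minors $M[A_i,A_j]$ is thus a levelwise equivalence onto their $S_\bullet$-constructions. In particular, $\KK(\Mat_*)$ is the spectrum of \cite[Section 3]{Wit26}.
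\item[(ii)] Let $\pt$ be the terminal minor system over $U$, and write $X_U=X(\pt)$. Then $S_n\pt\simeq\mathcal{B}_U^n$ is the bar construction of $\mathcal{B}_U$ under disjoint union. The Barratt--Priddy--Quillen--Segal theorem \cite{Seg74} gives $\KK(\pt)\simeq\Sigma^\infty_+BU$. For the trivial group, this is the $K$-theory $\Sph$ of pointed finite sets.
\end{enumerate}
\end{ex}

Every minor system has a forgetful map $X(P)\to X_U$. We now give a criterion for it to be an equivalence. Fix a symbol $t$. We may assume that it lies in none of the given ground sets, since relabelling them changes all functors below only by natural isomorphisms compatible with the simplicial structure.

\begin{de}
An extension operator on $P$ is a family of maps $\Phi\colon P(E)\to P(E\cup\{t\})$, natural in monomial bijections of $E$, such that
\[(\Phi N)[\emptyset,E]=N\qquad\text{and}\qquad(\Phi N)[A,B\cup\{t\}]=\Phi(N[A,B])\]
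for all $A\subset B\subset E$. We write $T_\Phi N=(\Phi N)[\{t\},E\cup\{t\}]$ for the result of contracting $t$.
\end{de}

\begin{lem}\label{homotopy}
For every extension operator $\Phi$, the map $T_\Phi\colon P\to P$ is a morphism of minor systems, and $X(T_\Phi)$ is homotopic to the identity.
\end{lem}
\begin{proof}
Both $T_\Phi(N[A,B])$ and $(T_\Phi N)[A,B]$ equal $(\Phi N)[A\cup\{t\},B\cup\{t\}]$, so $T_\Phi$ is a morphism. Given an object $x=(N,A_\bullet)$ of $S_nP$ and a monotone map $\alpha\colon[n]\to[1]$, put
\[A_i^\alpha=\begin{cases}A_i&\text{if }\alpha(i)=0,\\A_i\cup\{t\}&\text{if }\alpha(i)=1.\end{cases}\]
Let $H(x,\alpha)$ be the element $(\Phi N)[A_0^\alpha,A_n^\alpha]$ with the flag $(A_i^\alpha\setminus A_0^\alpha)_i$. This is functorial in $x$ because $\Phi$ is natural. For $\phi\colon[m]\to[n]$, the compatibility of $\Phi$ with minors shows that $\phi^*H(x,\alpha)$ and $H(\phi^*x,\alpha\phi)$ are both equal to
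\[(\Phi N)[A^\alpha_{\phi(0)},A^\alpha_{\phi(m)}]\qquad\text{with the flag}\qquad(A^\alpha_{\phi(i)}\setminus A^\alpha_{\phi(0)})_i.\]
So $H$ is a simplicial map $S_\bullet P\times\Delta^1\to S_\bullet P$. It is the identity for $\alpha=0$ and is induced by $T_\Phi$ for $\alpha=1$.
\end{proof}

We call $P$ collapsible if every $P(E)$ is non-empty and there are extension operators $\Phi_1,\dots,\Phi_r$ on $P$ such that $T_{\Phi_r}\circ\dots\circ T_{\Phi_1}$ is constant on every $P(E)$.

\begin{prop}\label{criterion}
If $P$ is the union of an increasing sequence of collapsible minor subsystems, then $X(P)\to X_U$ is an equivalence.
\end{prop}
\begin{proof}
Suppose first that $P$ is collapsible. The composite of the $T_{\Phi_i}$ then factors as the projection $p\colon P\to\pt$ followed by a morphism $s\colon\pt\to P$. The composite $ps$ is the identity, and $X(sp)$ is homotopic to the identity by Lemma \ref{homotopy}. Hence $X(p)$ is a homotopy equivalence. In general, $X(P)$ is an increasing union of subcomplexes, each of which maps to $X_U$ by a homotopy equivalence. The claim follows because homotopy groups commute with such unions.
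\end{proof}

\section{The K-theory of Matroids}

In this section, $U$ is the trivial group. Let $\mathcal{C}$ be a class of matroids which contains $U_{1,1}$ and is closed under isomorphisms, minors, direct sums and truncations. The main example is $\mathcal{C}=\Mat_*$. Let $\widetilde{\mathcal{C}}$ be the minor system of shifted rank functions whose underlying matroid lies in $\mathcal{C}$.

\medskip

We write the nerve of $\Z$ in homogeneous coordinates as $B_n\Z=\Z^{n+1}/\Z$, where $\Z$ acts diagonally. The rank map is the simplicial map
\[\rk\colon S_\bullet\mathcal{C}\to B_\bullet\Z,\qquad(M,A_\bullet)\mapsto(\rk_M(A_0),\dots,\rk_M(A_n)).\]
It turns direct sums into sums and hence induces a map of spectra $\KK(\mathcal{C})\to\HZ$.

\begin{lem}\label{cover}
The homotopy fiber of $\rk\colon X(\mathcal{C})\to B\Z$ is $X(\widetilde{\mathcal{C}})$.
\end{lem}
\begin{proof}
Let $E_\bullet\Z$ be the contractible simplicial set with $E_n\Z=\Z^{n+1}$. Since minors of shifted rank functions are not renormalized, $(\rho,A_\bullet)\mapsto(\rho(A_0),\dots,\rho(A_n))$ is a simplicial map $S_\bullet\widetilde{\mathcal{C}}\to E_\bullet\Z$. A shifted rank function amounts to a matroid and an arbitrary integer $\rho(A_0)$. Therefore
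\[S_\bullet\widetilde{\mathcal{C}}\cong S_\bullet\mathcal{C}\times_{B_\bullet\Z}E_\bullet\Z.\]
After taking nerves and diagonals, this exhibits $X(\widetilde{\mathcal{C}})$ as the pullback of the universal cover of $B\Z$.
\end{proof}

\begin{prop}\label{cover computed}
The forgetful map $X(\widetilde{\mathcal{C}})\to X(\pt)$ is an equivalence.
\end{prop}
\begin{proof}
For $b\geq1$, let $\widetilde{\mathcal{C}}^b\subset\widetilde{\mathcal{C}}$ consist of the functions with values in $[-b,b]$. These minor subsystems increase with $b$ and exhaust $\widetilde{\mathcal{C}}$. Each $\widetilde{\mathcal{C}}^b(E)$ contains the constant function $b$, because a matroid of rank zero is a truncation of a free matroid. By Lemma \ref{ceiling} and the assumptions on $\mathcal{C}$, the map $\Phi_b$ is an extension operator on $\widetilde{\mathcal{C}}^b$, and
\[T_{\Phi_b}\rho=\min(\rho+1,b).\]
Applying this $2b$ times sends every element of $\widetilde{\mathcal{C}}^b(E)$ to the constant function $b$. So $\widetilde{\mathcal{C}}^b$ is collapsible, and Proposition \ref{criterion} applies.
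\end{proof}

\begin{thm}\label{main}
The rank map and the forgetful map induce an equivalence $\KK(\mathcal{C})\to\HZ\vee\Sph$. In particular, $\KK(\Mat_*)\simeq\HZ\vee\Sph$, and $K_n(\Mat_*)\cong\pi_n(\Sph)$ for all $n\geq1$.
\end{thm}
\begin{proof}
The map $X(\mathcal{C})\to B\Z\times X(\pt)$ lies over the connected space $B\Z$. By Lemma \ref{cover} and Proposition \ref{cover computed}, it is an equivalence on homotopy fibers, so it is an equivalence. It is also a map of connected $E_\infty$-spaces. By Example \ref{examples}(ii), we obtain $\KK(\mathcal{C})\simeq\HZ\times\Sph\simeq\HZ\vee\Sph$.
\end{proof}

For instance, $K_2(\Mat_*)\cong\Z/2\Z$ and $K_3(\Mat_*)\cong\Z/24\Z$. The theorem also applies to the matroids representable over a fixed infinite field, since their truncations are represented by generic projections.

\section{The K-theory of Matroids over a Field}

In the proof of Proposition \ref{cover computed}, one can think of $b-\rho(\emptyset)$ as the dimension of an ambient space containing the matroid. With coefficients, we have to remember the ambient space itself. The next lemma explains how to remove it afterwards.

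For an $E_\infty$-space $G$, let $G^{\gp}$ be its group completion, viewed as a connective spectrum. If $G$ acts on $Z$, let $Z_{hG}$ be the bar construction $B(*,G,Z)$.

\begin{lem}\label{cofiber}
Let $f\colon Y_\bullet\to S_\bullet$ be a map of simplicial $E_\infty$-spaces with $S_0\simeq*$. Put $G=Y_0$, which acts on $Y_n$ over $S_n$ through the degeneracy map. Suppose that $Z_{hG}$ is contractible for every homotopy fiber $Z$ of every $f_n$.
\begin{enumerate}
\item[(i)] There is a cofiber sequence of spectra, natural in $f$,
\[G^{\gp}\longrightarrow\lvert Y_\bullet\rvert^{\gp}\longrightarrow\lvert S_\bullet\rvert^{\gp}\xrightarrow{\ \partial\ }\Sigma G^{\gp}.\]
\item[(ii)] Suppose in addition that $S_\bullet=S_\bullet P$ for a minor system $P$ over $U$ with direct sums, and that the composite $\lvert Y_\bullet\rvert\to X(P)\to X_U$ is an equivalence. Then $\partial$ and the forgetful map induce an equivalence $\KK(P)\simeq G^{\gp}\vee\Sigma^\infty_+BU$.
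\end{enumerate}
\end{lem}
\begin{proof}
The homotopy fibers of $(Y_n)_{hG}\to S_n$ are the spaces $Z_{hG}$, so this map is an equivalence. Pushouts of $E_\infty$-spaces are computed by bar constructions, and their realizations are computed on underlying spaces; see \cite[Sections 3.2 and 4.4]{Lur17}. Thus $G\to Y_n\to S_n$ is a cofiber sequence of $E_\infty$-spaces, naturally in $[n]$, and so is $G\to\lvert Y_\bullet\rvert\to\lvert S_\bullet\rvert$. Group completion preserves colimits, which gives (i). In (ii), the forgetful map provides a retraction of $\lvert Y_\bullet\rvert^{\gp}\to\lvert S_\bullet\rvert^{\gp}$. The sequence therefore splits as $\Sigma\KK(P)\simeq\Sigma G^{\gp}\vee\Sigma\KK(\pt)$.
\end{proof}

Now fix a field $k$ and let $U=k^\times$. Let $Y_n$ be the groupoid whose objects consist of a flag $\emptyset=A_0\subset\dots\subset A_n=E$, a finite-dimensional vector space $V$ and a linear map $v\colon k^E\to V$. Its morphisms are flag-preserving monomial bijections together with compatible linear isomorphisms. A map $\phi\colon[m]\to[n]$ acts on flags as before and replaces $V$ by $V/v(k^{A_{\phi(0)}})$. Direct sums make $Y_\bullet$ a simplicial $E_\infty$-space, and $G=Y_0$ is the groupoid of finite-dimensional vector spaces. Passing to $\ker(v)$ defines a map
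\[f\colon Y_\bullet\to S_\bullet\Mat_k.\]

\begin{prop}\label{field ambient}
The forgetful map $\lvert Y_\bullet\rvert\to X_{k^\times}$ is an equivalence.
\end{prop}
\begin{proof}
Let $L$ be a vector space with basis $l_1,l_2,\dots$. Let $P_q(E)$ be the set of isomorphism classes of tuples $(V,v,s_0,\dots,s_q)$, where $v\colon k^E\to V$ is as above and the $s_j\colon L\to V$ are surjective linear maps. This is a minor system: the minor $[A,B]$ replaces $V$ by $V/v(k^A)$ and restricts $v$ to $k^{B\setminus A}$.

The tuples have no non-trivial automorphisms, so $S_nP_q$ is equivalent to the groupoid of objects of $Y_n$ equipped with $q+1$ surjections $L\to V$. Thus $S_nP_\bullet$ is the \v{C}ech nerve of $S_nP_0\to Y_n$. This map is surjective on components, so $\lvert S_nP_\bullet\rvert\simeq Y_n$. It therefore suffices to show that $X(P_q)\to X_{k^\times}$ is an equivalence for each $q$.

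Let $P_q^r\subset P_q$ be the minor subsystem on which $s_0(l_1),\dots,s_0(l_r)$ span $V$. These subsystems increase with $r$ and exhaust $P_q$. Extending $v$ by $v(t)=s_0(l_i)$ defines an extension operator $\Phi_i$ on $P_q^r$, and $T_{\Phi_i}$ divides $V$ by the span of $s_0(l_i)$. The composite of $T_{\Phi_1},\dots,T_{\Phi_r}$ sends every tuple to the unique one with $V=0$. So $P_q^r$ is collapsible, and we conclude by Proposition \ref{criterion}.
\end{proof}

For a finite-dimensional vector space $W$, let $\mathcal{I}(W)$ be the groupoid of injections $W\to V$ with $V$ finite-dimensional. The groupoid $G$ acts on it by adding direct summands to $V$. We need the following result of Quillen:
\begin{equation}\label{quillen}
\mathcal{I}(W)_{hG}\simeq*.
\end{equation}
After dualizing vector spaces, this is the contractibility of the category $\langle S,\mathcal{E}_C\rangle$ in the proof of the ``$+=Q$'' theorem; see \cite{Gra76} or \cite[Section IV.7]{Wei13}.

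\begin{thm}\label{fields}
The functor $M\mapsto W(M)$ and the forgetful map induce an equivalence
\[\KK(\Mat_k)\simeq\KK(k)\vee\Sigma^\infty_+Bk^\times.\]
\end{thm}
\begin{proof}
The homotopy fiber of $f_n$ over $(M,A_\bullet)$ is $\mathcal{I}(W(M))$. By \eqref{quillen} and Proposition \ref{field ambient}, Lemma \ref{cofiber} applies and gives $\KK(\Mat_k)\simeq G^{\gp}\vee\Sigma^\infty_+Bk^\times$.

It remains to identify the first component $\partial$. Let $Y'_n=S_{n+1}\Vect_k$ be the groupoid of flags $0=V_0\subset\dots\subset V_n\subset V$ of finite-dimensional vector spaces, and let $f'\colon Y'_\bullet\to S_\bullet\Vect_k$ forget $V$. The homotopy fibers of $f'_n$ are the groupoids $\mathcal{I}(V_n)$, so Lemma \ref{cofiber}(i) applies to $f'$. Since $Y'_\bullet$ is the simplicial path space of $S_\bullet\Vect_k$, it is contractible. Hence the connecting map $\partial'\colon\Sigma\KK(k)\to\Sigma G^{\gp}$ is an equivalence. Setting $V_i=v(k^{A_i})$ defines a map $Y_\bullet\to Y'_\bullet$ which lies over $W$ and is the identity on $G$. By naturality, $\partial$ is the composite of $\Sigma\KK(W)$ and the equivalence $\partial'$.
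\end{proof}

\begin{cor}
The class of binary matroids has $K$-theory spectrum $\KK(\mathbb{F}_2)\vee\Sph$. For $i\geq1$, its $K$-groups are $\pi_{2i}(\Sph)$ in degree $2i$ and $\pi_{2i-1}(\Sph)\oplus\Z/(2^i-1)\Z$ in degree $2i-1$.
\end{cor}
\begin{proof}
A subspace of $\mathbb{F}_2^E$ is spanned by the indicator vectors of the circuits of its matroid, and $\mathbb{F}_2^\times$ is trivial. So the minor system of binary matroids is $\Mat_{\mathbb{F}_2}$. The groups $K_n(\mathbb{F}_2)$ are computed in \cite{Qui72}.
\end{proof}

In particular, closure under truncations cannot be dropped from Theorem \ref{main}.

\section{The K-theory of Valuated Matroids}

We now let $U=\Gamma$ be a non-zero subgroup of $\R$. Our ambient objects are modelled on a vector space over a valued field with $q+1$ chosen lattices. Each lattice becomes an element of full rank in a valuated polymatroid.

\begin{de}
Let $P_q(E)$ be the set of valuated polymatroids $\omega$ on $E\amalg[q]$ such that $\rk_\omega(\{e\})\leq1$ for all $e\in E$ and $\rk_\omega(\{j\})$ equals the rank of $\omega$ for all $j\in[q]$. We put $G_q=P_q(\emptyset)$.
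\end{de}

We write $g_\omega(x,y)$ with $x\in\R^E$ and $y\in\R^{[q]}$. If $\omega$ has rank $r$, the two conditions say that $g_\omega$ has degree at most one in each $x_e$ and contains the pure power $r\ee_j$ of each $y_j$. By Proposition \ref{facts}(iii), the formula
\[\omega[A,B]=(\omega|(B\amalg[q]))/A\]
makes $P_q$ a minor system over $\Gamma$. Concretely, deleting $e$ keeps the monomials with $u_e=0$, and contracting $e$ keeps those with $u_e=\rk_\omega(\{e\})$.

We define the direct sum of $\omega\in P_q(E)$ and $\omega'\in P_q(E')$ by the polynomial $g_\omega(x,y)+g_{\omega'}(x',y)$. For $\phi\colon[p]\to[q]$, we define $\phi^*\omega$ by the substitution
\[y_j\mapsto\max_{\phi(i)=j}y'_i,\qquad\text{where }\max\emptyset=-\infty.\]
Both operations preserve the two conditions above. By Proposition \ref{facts}(ii), their results lie in $P_q(E\amalg E')$ and $P_p(E)$.

\begin{lem}
These operations make $P_\bullet$ a simplicial minor system with direct sums. The map $\omega\mapsto\omega|E$ is a morphism to the constant simplicial minor system $\Mat_\Gamma$, and $\omega\mapsto\omega/E$ is a simplicial map $P_\bullet(E)\to G_\bullet$. Both maps preserve direct sums.
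\end{lem}
\begin{proof}
The substitutions are functorial in $\phi$ and commute with direct sums, monomial bijections and deletions. For $A\subset E$, the part of $g_\omega$ of top degree in the variables indexed by $A$ is $g_{\omega|A}+g_{\omega/A}$. The substitution $\phi^*$ does not change the exponents of $x$, and it does not send this part to $-\infty$, because $\omega/A$ contains a pure power of each $y_j$. Hence
\[(\phi^*\omega)|A=\omega|A\qquad\text{and}\qquad(\phi^*\omega)/A=\phi^*(\omega/A).\]
The top degree part of a tropical product is the product of the top degree parts, so restrictions and contractions commute with direct sums. Finally, $\omega\mapsto\omega|E$ commutes with minors by Proposition \ref{facts}(iii).
\end{proof}

Thus $Y_n=\lvert S_nP_\bullet\rvert$ defines a simplicial $E_\infty$-space with $Y_0=\lvert G_\bullet\rvert$, and restriction defines a map
\[f\colon Y_\bullet\to S_\bullet\Mat_\Gamma.\]
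The next two propositions verify the hypotheses of Lemma \ref{cofiber}.

\begin{prop}\label{tropical ambient}
The forgetful map $\lvert Y_\bullet\rvert\to X_\Gamma$ is an equivalence.
\end{prop}
\begin{proof}
It suffices to treat $X(P_q)\to X_\Gamma$ for each $q$. For $\omega\in P_q(E)$, substitute $y_0\mapsto\max(y_0,x_t)$ and keep the monomials of degree at most one in $x_t$. By Proposition \ref{facts}(ii), this gives an element $\Phi\omega\in P_q(E\cup\{t\})$, namely
\[(\Phi\omega)(u,u_t)=\omega(u+u_t\ee_0)\qquad\text{for }u\in\N^{E\amalg[q]}\text{ and }u_t\in\{0,1\}.\]
Deleting $t$ returns $\omega$, and every $e\in E$ has the same rank in $\omega$ and in $\Phi\omega$. The formula then shows that $\Phi$ commutes with deleting and contracting $e$, and with monomial bijections. So $\Phi$ is an extension operator.

It preserves the minor subsystem $P_q^r$ of elements of rank at most $r$. If $\omega$ has positive rank, then $t$ has rank one in $\Phi\omega$, so $T_\Phi$ lowers the rank by one. Hence $T_\Phi^r$ sends all of $P_q^r(E)$ to its unique element of rank zero. Proposition \ref{criterion} now applies.
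\end{proof}

For a valuated matroid $M$ on $E$, let $Z_\bullet(M)\subset P_\bullet(E)$ be the simplicial set of those $\omega$ with $\omega|E=M$. The simplicial commutative monoid $G_\bullet$ acts on it by direct sums.

\begin{prop}\label{tropical fiber}
The $G_\bullet$-equivariant map $Z_\bullet(M)\to G_\bullet$, $\omega\mapsto\omega/E$, is a weak equivalence.
\end{prop}
\begin{proof}
For $c\in\Gamma$, let $D_c$ be the region where $x_e\geq y_j+c$ for all $e$ and $j$. Let $Z^c_q\subset Z_q(M)$ consist of those $\omega$ for which, up to a constant,
\begin{equation}\label{split}
g_\omega(x,y)=g_M(x)+g_{\omega/E}(y)\qquad\text{on }D_c.
\end{equation}
This identity persists when some of the $y_j$ tend to $-\infty$, so $Z^c_\bullet$ is a simplicial subset. These subsets increase with $c$, and we claim that they exhaust $Z_\bullet(M)$. Given $\omega$, choose $c\in\Gamma$ larger than all differences of its finite values. If a monomial $u$ has $u(E)<\rk_\omega(E)$, then Proposition \ref{facts}(iv) gives a monomial $u+\ee_e-\ee_j$ whose term is strictly larger on all of $D_c$. So only monomials with $u(E)=\rk_\omega(E)$ contribute on $D_c$, and \eqref{split} follows from Proposition \ref{facts}(iii).

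It now suffices to show that each $Z^c_\bullet\to G_\bullet$ is a homotopy equivalence. For a monotone map $\alpha\colon[q]\to[1]$, define $x^\alpha$ by
\[x^\alpha_e=\max\Bigl(x_e,\ \max_{\alpha(j)=1}y_j+c\Bigr),\]
and write $x^1$ for the case where $\alpha$ is constant with value $1$. Substituting $x^\alpha$ for $x$ in a tropical polynomial keeps all its monomials. It changes neither the part of top degree in $x$ nor the values on $D_c$. Together with Proposition \ref{facts}(ii), this shows that the formulas
\[g_{H(\omega,\alpha)}(x,y)=g_\omega(x^\alpha,y)\qquad\text{and}\qquad g_{s(\eta)}(x,y)=g_M(x^1)+g_\eta(y)\]
define maps $H\colon Z^c_\bullet\times\Delta^1\to Z^c_\bullet$ and $s\colon G_\bullet\to Z^c_\bullet$, and that $s(\eta)/E=\eta$. For $s$ we also use that $g_M(x^1)$ contains a pure power of every $y_j$. Both maps are simplicial, because $\phi^*$ turns $x^\alpha$ into $x^{\alpha\phi}$.

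For $\alpha=0$ we have $H(\omega,\alpha)=\omega$. For $\alpha=1$, the point $(x^1,y)$ always lies in $D_c$, so \eqref{split} and Proposition \ref{facts}(i) give $H(\omega,\alpha)=s(\omega/E)$. Thus $s$ is a homotopy inverse.
\end{proof}

It remains to compute the group completion of $G_\bullet$. The monoid $G_q$ embeds into the group of real functions on $\R^{[q]}$ modulo constants. So it is cancellative, and its Grothendieck group is the subgroup $\widehat{G}_q$ which it generates. Its elements of rank one are the tropical linear forms
\[\ell_a(y)=\max_j(y_j+a_j),\qquad a\in\Gamma^{q+1}/\Gamma=B_q\Gamma,\]
and they satisfy $\phi^*\ell_a=\ell_{a\circ\phi}$.

The next statement is a version of the unique rational factorization into linear forms found in \cite{BK21} and \cite{LT17}; the latter attributes it to Baldwin, Goldberg and Klemperer. We include a proof because we need the factors to involve every variable and to have coefficients in $\Gamma$. Its local step is the signed Minkowski decomposition of \cite{ABD10}.

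\begin{prop}\label{factorization}
The map $a\mapsto\ell_a$ induces an isomorphism of simplicial abelian groups $\Z[B_\bullet\Gamma]\cong\widehat{G}_\bullet$.
\end{prop}
\begin{proof}
For $\emptyset\neq S\subset[q]$, put $m_S(z)=\max_{j\in S}z_j$. Its value on the indicator vector of $A\subset[q]$ is $1$ if $A$ meets $S$ and $0$ otherwise. By M\"obius inversion, these set functions form a basis of the integer-valued set functions vanishing on $\emptyset$. A function which is linear on each of the cones of Proposition \ref{facts}(i) is determined by its values on indicator vectors. Moreover, for $\omega\in G_q$ and small $z$, we have $g_\omega(w+z)=g_\omega(w)+\max_{u\in Q_w}\langle u,z\rangle$. It follows that every $h\in\widehat{G}_q$ has a unique expansion
\begin{equation}\label{local}
h(w+z)=h(w)+\sum_{S\neq\emptyset}\beta_S(h,w)\,m_S(z)
\end{equation}
for small $z$, with integer coefficients. We put $\beta(h,w)=\beta_{[q]}(h,w)$. This is additive in $h$ and depends only on the class of $w$ in $\R^{q+1}/\R$. We have $\beta(\ell_a,w)=1$ if $w=-a$ in this quotient, and $\beta(\ell_a,w)=0$ otherwise. In particular, the $\ell_a$ are linearly independent.

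Let $\omega\in G_q$. We claim that $\beta(g_\omega,-)$ is supported on a finite subset of $\Gamma^{q+1}/\Gamma$. Given $w$, consider the graph on $[q]$ which joins $i\neq j$ if both $u$ and $u-\ee_i+\ee_j$ lie in $Q_w$ for some $u$. By the exchange axiom, any two elements of $Q_w$ are connected by such steps. If the graph has a component $C\neq[q]$, then $u(C)$ is therefore constant on $Q_w$, and $Q_w$ is a product by Proposition \ref{facts}(iii). In this case \eqref{local} only involves subsets of $C$ and subsets of its complement, so $\beta(g_\omega,w)=0$. If the graph is connected, we use that every edge gives an equation
\[w_j-w_i=\omega(u)-\omega(u-\ee_i+\ee_j).\]
The right-hand side lies in a finite subset of $\Gamma$ which depends only on $\omega$. This proves the claim.

We can thus form the element
\[h=g_\omega-\sum_{w\in\Gamma^{q+1}/\Gamma}\beta(g_\omega,w)\,\ell_{-w}\]
of $\widehat{G}_q$, which satisfies $\beta(h,w)=0$ for all $w\in\R^{q+1}$. We must show that $h$ is constant. By \eqref{local}, it is locally a sum of functions each of which omits a variable. So the alternating sum of $h$ over the vertices of a box with sides parallel to the axes vanishes whenever the box lies in one of these neighborhoods. This sum is additive under subdivision, so by compactness it vanishes for every box. For a real number $b>\max_jy_j$, let $y^S$ be obtained from $y$ by replacing the coordinates in $S$ with $b$. We obtain
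\[h(y)=\sum_{S\neq\emptyset}(-1)^{\lvert S\rvert+1}h(y^S).\]
Now let $y$ range over a bounded set. If $\eta\in G_q$ has rank $r$ and $S\neq\emptyset$, then $\eta$ has a monomial with $u(S)=r$. Hence, once $b$ is large,
\[g_\eta(y^S)=rb+\max_{u(S)=r}\eta(u)\]
does not depend on $y$. As $h$ is a difference of two such polynomials, the same holds for each $h(y^S)$. So $h$ is constant on every bounded set.
\end{proof}

\begin{thm}\label{valuated}
There is an equivalence of spectra
\[\KK(\Mat_\Gamma)\simeq(\HZ\wedge B\Gamma_+)\vee\Sigma^\infty_+B\Gamma.\]
Hence $K_n(\Mat_\Gamma)\cong\Lambda^n_\Z\Gamma\oplus\pi_n(\Sigma^\infty_+B\Gamma)$ for all $n\geq0$.
\end{thm}
\begin{proof}
Put $G=\lvert G_\bullet\rvert$. The functor $S_nP_q\to S_n\Mat_\Gamma$ is a covering of groupoids with fiber $Z_q(M)$ over $(M,A_\bullet)$. So the homotopy fibers of $f_n$ are the spaces $\lvert Z_\bullet(M)\rvert$, and Proposition \ref{tropical fiber} gives $\lvert Z_\bullet(M)\rvert_{hG}\simeq G_{hG}\simeq*$. By Proposition \ref{tropical ambient} and Lemma \ref{cofiber}, we obtain
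\[\KK(\Mat_\Gamma)\simeq G^{\gp}\vee\Sigma^\infty_+B\Gamma.\]
The homotopy fiber of $BG_q\to B\widehat{G}_q$ is the nerve of the preorder on $\widehat{G}_q$ in which $h\leq h'$ if $h'-h\in G_q$. This preorder is directed, so its nerve is contractible. After realizing in $q$, Proposition \ref{factorization} identifies $G^{\gp}$ with the spectrum of the simplicial abelian group $\Z[B_\bullet\Gamma]$, which is $\HZ\wedge B\Gamma_+$. Finally, $H_n(B\Gamma;\Z)\cong\Lambda^n_\Z\Gamma$ because $\Gamma$ is torsion-free and abelian.
\end{proof}

For the tropical hyperfield, that is, for $\Gamma=\R$, both summands can be made explicit.

\begin{cor}
For $\Gamma=\R$ and all $n\geq1$, we have
\[K_n(\Mat_\Gamma)\cong\pi_n(\Sph)\oplus\Lambda^n_{\mathbb{Q}}\R\oplus\Lambda^n_{\mathbb{Q}}\R.\]
\end{cor}
\begin{proof}
We have $\Sigma^\infty_+B\Gamma\simeq\Sph\vee\Sigma^\infty B\Gamma$. The reduced integral homology groups of $B\Gamma$ are the rational vector spaces $\Lambda^n_\Z\R=\Lambda^n_{\mathbb{Q}}\R$ for $n\geq1$. So $\Sigma^\infty B\Gamma$ is a rational spectrum, and its homotopy groups agree with its homology groups.
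\end{proof}

\begin{thebibliography}{ABD10}

\bibitem[ABD10]{ABD10}
F.~Ardila, C.~Benedetti and J.~Doker, \emph{Matroid polytopes and their volumes}, Discrete Comput. Geom. 43 (2010), 841--854.

\bibitem[BB19]{BB19}
M.~Baker and N.~Bowler, \emph{Matroids over partial hyperstructures}, Adv. Math. 343 (2019), 821--863.

\bibitem[BK21]{BK21}
E.~Baldwin and P.~Klemperer, \emph{Proof that the product-mix auction bidding language can represent any substitutes preferences}, Nuffield College Economics Discussion Paper 2021-W05, 2021.

\bibitem[CD26]{CD26}
L.~Caputi and S.~Di Trani, \emph{On the K-theory of matroids with Tutte coverings}, arXiv:2603.18288.

\bibitem[DK19]{DK19}
T.~Dyckerhoff and M.~Kapranov, \emph{Higher Segal spaces}, Lecture Notes in Math. 2244, Springer, 2019.

\bibitem[DW92]{DW92}
A.~Dress and W.~Wenzel, \emph{Valuated matroids}, Adv. Math. 93 (1992), 214--250.

\bibitem[EJS20]{EJS20}
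C.~Eppolito, J.~Jun and M.~Szczesny, \emph{Proto-exact categories of matroids, Hall algebras, and K-theory}, Math. Z. 296 (2020), 147--167.

\bibitem[Gra76]{Gra76}
D.~Grayson, \emph{Higher algebraic K-theory II (after Daniel Quillen)}, in: Algebraic K-theory, Lecture Notes in Math. 551, Springer, 1976, 217--240.

\bibitem[HW26]{HW26}
C.~Haesemeyer and C.~Weibel, \emph{K-theory of matroids and monoid schemes}, arXiv:2609.19497.

\bibitem[JLV24]{JLV24}
M.~Jarra, O.~Lorscheid and E.~Vital, \emph{Quiver matroids: Matroid morphisms, quiver Grassmannians, their Euler characteristics and $\mathbb{F}_1$-points}, arXiv:2404.09255.

\bibitem[JSW25]{JSW25}
J.~Jun, A.~Sistko and C.~Wright, \emph{Proto-exact categories of matroids over idylls and tropical toric reflexive sheaves}, arXiv:2509.08144.

\bibitem[LT17]{LT17}
B.~Lin and N.~M.~Tran, \emph{Linear and rational factorization of tropical polynomials}, arXiv:1707.03332.

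\bibitem[Lur17]{Lur17}
J.~Lurie, \emph{Higher algebra}, 2017.

\bibitem[Mur03]{Mur03}
K.~Murota, \emph{Discrete convex analysis}, SIAM, 2003.

\bibitem[Oxl11]{Oxl11}
J.~Oxley, \emph{Matroid theory}, second edition, Oxford University Press, 2011.

\bibitem[Qui72]{Qui72}
D.~Quillen, \emph{On the cohomology and K-theory of the general linear groups over a finite field}, Ann. of Math. 96 (1972), 552--586.

\bibitem[Seg74]{Seg74}
G.~Segal, \emph{Categories and cohomology theories}, Topology 13 (1974), 293--312.

\bibitem[Wei13]{Wei13}
C.~Weibel, \emph{The K-book}, Grad. Stud. Math. 145, American Mathematical Society, 2013.

\bibitem[Wit26]{Wit26}
T.~Wittich, \emph{$K_1$ of matroids}, arXiv:2610.15551.

\end{thebibliography}

\end{document}
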